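\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tors}{tors}
\DeclareMathOperator{\Bic}{Bic}
\DeclareMathOperator{\Reg}{Reg}
\newcommand{\BIC}{\mathcal{BIC}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\EG}{\overrightarrow{EG}(\widehat{Q})}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Torsion Pairs from Biclosed Subcategories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
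Let $Q$ be an oriented cycle or a quiver mutation-equivalent to a type A Dynkin quiver. Garver and McConville proved that the oriented exchange graph of $Q$ is a lattice quotient of the lattice of biclosed subcategories over the associated cluster-tilted algebra. We give a short proof of their theorem. By choosing one module of least dimension, we show that each biclosed subcategory determines a torsion pair, and the theorem is a formal consequence. We also show that the theorem holds for every finite dimensional algebra if biclosed sets are replaced by regular closed sets.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

When a quiver $Q$ is mutation-equivalent to a Dynkin quiver, its \textbf{oriented exchange graph} is the Hasse diagram of the lattice $\tors(\Lambda)$ of torsion classes of the cluster-tilted algebra $\Lambda=\Bbbk Q/I$ (see \cite{BY}). For a Dynkin quiver this is a Cambrian lattice, and hence a quotient of the weak order \cite{Reading}. Garver and McConville found a substitute for the weak order when $Q$ is an oriented cycle or is mutation-equivalent to a path quiver. It is the lattice $\BIC(Q)$ of \textbf{biclosed subcategories} of $\Lambda$-mod. Their main theorem \cite[Theorem 6.8]{GM} states that a natural map $\pi_\downarrow:\BIC(Q)\to\tors(\Lambda)$ is a lattice quotient map. Our aim is to give a simpler proof of it.

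The original proof shows in turn that $\pi_\downarrow(\Bcal)$ is quotient closed, weakly extension closed, and extension closed. It then verifies a criterion for lattice congruences, which involves a second map $\pi^\uparrow$ and several identities relating the two maps \cite[Section 7]{GM}. Two later approaches apply to larger families of gentle algebras. Palu, Pilaud, and Plamondon \cite{PPP}, following McConville \cite{McC}, construct a congruence on biclosed sets of strings, identify the quotient with the non-kissing lattice, and reach torsion classes through $\tau$-tilting theory. Garver, McConville, and Mousavand \cite{GMM} realize biclosed sets as ``shadows'' of torsion classes over an algebra on the doubled quiver.

We work directly in $\Lambda$-mod. Given a biclosed set $B$ of indecomposables, consider the modules whose indecomposable quotients all lie in $B$, and the modules whose indecomposable submodules all lie outside $B$. If a module is not in the first class, then a smallest quotient witnessing this is in the second class. This observation and its dual show that the two classes form a torsion pair. The closure properties of $\pi_\downarrow(\Bcal)$ are then automatic. Moreover, $\pi_\downarrow$ has an adjoint on each side, so it preserves meets and joins. We need no description of Hom or Ext spaces, no congruence criterion, and no auxiliary complex or algebra.

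Two ingredients besides the definitions of \cite{GM} come from earlier work. Our proof that biclosed sets form a lattice is the classical one for the weak order on permutations (see \cite{GR} and \cite[Section 3]{SW1}); a version of it is also one step in the proof of \cite[Theorem 5.4]{GM}. The idea of handling meets with one half of a torsion pair and joins with the other is used for quotients of algebras in \cite{DIRRT} (see also \cite[Section 12]{Thomas}). We give both arguments in full.

Section~\ref{sec_prelim} collects the standard facts that we assume. In Section~\ref{sec_sets}, we show that biclosed sets form a lattice. In Section~\ref{sec_subcat}, we deduce the theorem of Garver and McConville (see Theorem~\ref{main}) from the statement about torsion pairs, which is proved in Section~\ref{sec_pi}. This completes the proof.

Sections~\ref{sec_reg} and~\ref{sec_add} are a supplement. It is suggested in \cite{GM} that other finite type quivers call for a modified notion of biclosed subcategory. We show that regular closed sets, in the sense of Santocanale and Wehrung \cite{SW2}, give a lattice quotient description of $\tors(\Lambda)$ for every finite dimensional algebra (see Theorem~\ref{general}).

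\section{Preliminaries}\label{sec_prelim}

Let $\Bbbk$ be an algebraically closed field. All algebras and modules are finite dimensional over $\Bbbk$. For a class of modules $\Ccal$, let $\ind\Ccal$ be the set of isomorphism classes of indecomposables in $\Ccal$, and put $\ind\Lambda:=\ind(\Lambda\text{-mod})$. For $B\subseteq\ind\Lambda$, we write $B^c$ for its complement and $\add B$ for the category of finite direct sums of members of $B$, including $0$.

\subsection{Torsion classes and oriented exchange graphs}

A \textbf{torsion class} (resp., \textbf{torsion-free class}) is a class of modules that contains $0$ and is closed under extensions and quotients (resp., extensions and submodules). For any class $\Ccal$, set
$${}^\perp\Ccal:=\{M:\Hom_\Lambda(M,\Ccal)=0\},\qquad \Ccal^\perp:=\{M:\Hom_\Lambda(\Ccal,M)=0\}.$$
Then ${}^\perp\Ccal$ is a torsion class and $\Ccal^\perp$ is a torsion-free class. Every torsion class $\Tcal$ satisfies $\Tcal={}^\perp(\Tcal^\perp)$ \cite{Dickson}, and $(\Tcal,\Tcal^\perp)$ is called a \textbf{torsion pair}. In particular, for torsion classes, $\Tcal_1\subseteq\Tcal_2$ if and only if $\Tcal_2^\perp\subseteq\Tcal_1^\perp$. Intersections of torsion classes are torsion classes, so $\tors(\Lambda)$ is a complete lattice under inclusion.

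A \textbf{lattice quotient map} is a surjection of lattices $L\to L'$ that preserves meets and joins. Its fibers are the classes of a lattice congruence $\Theta$, and $L/\Theta\cong L'$.

If $Q$ is mutation-equivalent to a Dynkin quiver and $\Lambda$ is its cluster-tilted algebra, then the oriented exchange graph $\EG$, regarded as a poset, is isomorphic to $\tors(\Lambda)$ \cite{BY}. As in \cite{GM}, this fact serves only to translate the final result into the language of quiver mutation.

\subsection{Cluster-tilted algebras and strings}\label{subsec_strings}

From here through Section~\ref{sec_pi}, $\Lambda=\Bbbk Q/I$ is one of the following cluster-tilted algebras (see \cite{CCS,BMR}).
\begin{itemize}
\item[$i)$] $Q$ is of \textbf{type $\mathbb{A}$} (i.e., mutation-equivalent to a path quiver). Every cycle in its underlying graph is then an oriented 3-cycle \cite[Proposition 2.4]{BV}, and $I$ is generated by the paths of length two in these 3-cycles.
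\item[$ii)$] $Q$ is an oriented cycle with $n\ge3$ vertices, and $I$ is generated by the paths of length $n-1$.
\end{itemize}
Both are string algebras. A \textbf{string} is a walk in the underlying graph of $Q$ that never immediately retraces an arrow and never traverses a path of $I$ in either direction. Strings are taken up to reversal, and a single vertex is a string. For a string algebra with finitely many strings, the map $w\mapsto M(w)$ sending a string to its string module is a bijection onto $\ind\Lambda$ \cite{BR}.

In both cases above, any walk around a cycle traverses a path of $I$, so no string repeats a vertex. Hence there are finitely many strings, and $M(w)$ is the representation with $\Bbbk$ at each vertex of $w$, the identity on each arrow of $w$, and zero elsewhere. We identify $w$ with $M(w)$. To \textbf{cut} $w$ is to delete some, possibly none, of its arrows. The strings that remain are the \textbf{pieces}.

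\begin{lemma}\label{cut}
Let $w$ be a string.
\begin{itemize}
\item[$a)$] If $L$ is a submodule of $M(w)$, then $w$ can be cut so that the pieces are the indecomposable summands of $L\oplus M(w)/L$.
\item[$b)$] If cutting one arrow of $w$ gives pieces $u$ and $v$, with the target of the arrow in $u$, then there is an exact sequence $0\to M(u)\to M(w)\to M(v)\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
The spaces of $M(w)$ have dimension at most one, so $L$ is the sum of the spaces at some set $S$ of vertices of $w$. For $a)$, cut the arrows with exactly one end in $S$. For $b)$, no arrow of $w$ leaves $u$, so the spaces at the vertices of $u$ form a submodule.
\end{proof}

\section{Biclosed sets}\label{sec_sets}

A set $B\subseteq\ind\Lambda$ is \textbf{closed} if $X,Y\in B$ implies $E\in B$ for every exact sequence $0\to X\to E\to Y\to0$ with three indecomposable terms. It is \textbf{co-closed} if $B^c$ is closed, and \textbf{biclosed} if it is both. Intersections of closed sets are closed, and so unions of co-closed sets are co-closed. Let $\overline{B}$ be the smallest closed set containing $B$, and let $\Bic(\Lambda)$ be the poset of biclosed sets under inclusion.

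By Lemma~\ref{cut}, the exact sequences in this definition correspond to the ways of cutting a string into two pieces.

\begin{lemma}\label{closure}
Let $B\subseteq\ind\Lambda$.
\begin{itemize}
\item[$a)$] The set $\overline{B}$ consists of the strings that can be cut into pieces from $B$.
\item[$b)$] Suppose that $B$ is closed. If an indecomposable $N$ has a submodule $L$ with $L,N/L\in\add B$, then $N\in B$.
\end{itemize}
\end{lemma}

\begin{proof}
The strings described in $a)$ form a closed set containing $B$. Each of them lies in $\overline B$, as one sees by attaching its pieces one at a time. Part $b)$ follows from $a)$ and Lemma~\ref{cut} $a)$.
\end{proof}

\begin{proposition}\label{lattice}
If $U$ is co-closed, then so is $\overline U$. Consequently, $\Bic(\Lambda)$ is a lattice.
\end{proposition}

\begin{proof}
Let $w\in\overline U$ and let $\alpha$ be an arrow of $w$. We must show that one of the two strings on either side of $\alpha$ lies in $\overline U$. Cut $w$ into pieces from $U$. If $\alpha$ has been cut, both sides lie in $\overline U$. Otherwise $\alpha$ divides one piece into two parts. One of these parts lies in $U$, because $U$ is co-closed, and the side containing it lies in $\overline U$.

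It follows that biclosed sets $B_1,B_2$ have the join $\overline{B_1\cup B_2}$. Meets exist because $B\mapsto B^c$ is an order-reversing involution of $\Bic(\Lambda)$.
\end{proof}

\section{Biclosed subcategories}\label{sec_subcat}

In this section, we recall the maps $\pi_\downarrow$ and $\pi^\uparrow$ and prove the main theorem.

\begin{definition}[{\cite[Section 6]{GM}}]
The \textbf{biclosed subcategories} of $\Lambda$-mod are the categories $\Bcal=\add B$ with $B\in\Bic(\Lambda)$. They form a poset $\BIC(Q)\cong\Bic(\Lambda)$ under inclusion. For $\Bcal\in\BIC(Q)$, put
\begin{align*}
\pi_\downarrow(\Bcal)&:=\add\{M\in\ind\Lambda:\text{ every quotient of $M$ is in }\Bcal\},\\
\pi^\uparrow(\Bcal)&:=\add\{M\in\ind\Lambda:\text{ some nonzero submodule of $M$ is in }\Bcal\}.
\end{align*}
\end{definition}

We study these maps through the two classes
\begin{align*}
T(B)&:=\{M\in\Lambda\text{-mod}:\text{ every indecomposable quotient of $M$ is in }B\},\\
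F(B)&:=\{M\in\Lambda\text{-mod}:\text{ every indecomposable submodule of $M$ is in }B^c\}.
\end{align*}
A direct summand is both a quotient and a submodule, so
$$\pi_\downarrow(\add B)=\add(\ind T(B))\qquad\text{and}\qquad\pi^\uparrow(\add B)=\add\big((\ind F(B))^c\big).$$
The following proposition is proved in Section~\ref{sec_pi}, using only Lemma~\ref{closure} $b)$.

\begin{proposition}\label{pair}
If $B$ is biclosed, then $T(B)={}^\perp F(B)$ and $F(B)=T(B)^\perp$. In particular, $T(B)$ is a torsion class, and so $\pi_\downarrow(\add B)=T(B)$.
\end{proposition}

\begin{theorem}[{\cite[Theorem 6.8]{GM}}]\label{main}
Let $Q$ be a type $\mathbb{A}$ quiver or an oriented cycle. Then $\BIC(Q)$ is a lattice, and $\pi_\downarrow:\BIC(Q)\to\tors(\Lambda)$ is a lattice quotient map. Its fibers are the intervals $[\pi_\downarrow(\Bcal),\pi^\uparrow(\Bcal)]$. If $\Theta$ is the congruence with these classes, then $\EG\cong\BIC(Q)/\Theta$.
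\end{theorem}

\begin{proof}
By Propositions~\ref{lattice} and~\ref{pair}, we may identify $\pi_\downarrow$ with the map $T$ from the lattice $\Bic(\Lambda)$ to $\tors(\Lambda)$. For a torsion class $\Tcal$, put
$$\Tcal_-:=\ind\Tcal,\qquad \Tcal_+:=(\ind\Tcal^\perp)^c.$$
The sets $\ind\Tcal$ and $\ind\Tcal^\perp$ are closed because $\Tcal$ and $\Tcal^\perp$ are extension closed. They are co-closed because $\Tcal$ is quotient closed and $\Tcal^\perp$ is submodule closed. Thus $\Tcal_-$ and $\Tcal_+$ are biclosed. The last two closure properties and the equality $F(B)=T(B)^\perp$ give
\begin{gather}
\Tcal\subseteq T(B)\iff \Tcal_-\subseteq B,\label{left}\\
T(B)\subseteq\Tcal\iff\Tcal^\perp\subseteq F(B)\iff B\subseteq\Tcal_+\label{right}
\end{gather}
for every biclosed set $B$. Hence, for any family of biclosed sets $B_i$,
\begin{gather*}
\Tcal\subseteq T\Big(\bigwedge_i B_i\Big)\iff \Tcal_-\subseteq B_i\text{ for all }i\iff\Tcal\subseteq\bigwedge_i T(B_i),\\
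T\Big(\bigvee_i B_i\Big)\subseteq\Tcal\iff B_i\subseteq\Tcal_+\text{ for all }i\iff\bigvee_i T(B_i)\subseteq\Tcal.
\end{gather*}
As $\Tcal$ is arbitrary, $T$ preserves meets and joins.

By \eqref{left} and \eqref{right}, the fiber over $\Tcal$ is the interval $[\Tcal_-,\Tcal_+]$. It is nonempty because $\Tcal\cap\Tcal^\perp=0$, so $T$ is surjective. If $\Tcal=T(B)$, then $\add\Tcal_-=\pi_\downarrow(\add B)$ and $\add\Tcal_+=\pi^\uparrow(\add B)$. Finally, $\BIC(Q)/\Theta\cong\tors(\Lambda)\cong\EG$.
\end{proof}

\begin{example}
Let $Q=1\to2$. The only exact sequence of indecomposables is $0\to S_2\to P\to S_1\to0$, and the six biclosed sets form a hexagon. Five of them have the form $\ind\Tcal$. The sixth is $B=\{S_2,P\}$, for which $T(B)=\add\{S_2\}$ and $F(B)=\add\{S_1\}$. So $\pi_\downarrow$ contracts one edge of the hexagon and produces the pentagon $\EG$.
\end{example}

\section{Properties of $T(B)$ and $F(B)$}\label{sec_pi}

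\begin{proof}[Proof of Proposition~\ref{pair}]
Consider a map from a module in $T(B)$ to a module in $F(B)$. An indecomposable summand of its image would lie in both $B$ and $B^c$. Therefore
\begin{equation}\label{orth}
\Hom_\Lambda(T(B),F(B))=0.
\end{equation}

Suppose that $M\notin T(B)$, and choose a quotient $N\in B^c$ of $M$ of least dimension. Every proper quotient of $N$ then lies in $\add B$. If $N$ had a submodule $L\in B$, Lemma~\ref{closure} $b)$ would give $N\in B$. So $N\in F(B)$, and $M\notin{}^\perp F(B)$.

Dually, suppose that $M\notin F(B)$, and choose a submodule $N\in B$ of $M$ of least dimension. Every proper submodule of $N$ lies in $\add(B^c)$. If $N$ had a quotient in $B^c$, Lemma~\ref{closure} $b)$ for the closed set $B^c$ would give $N\in B^c$. So $N\in T(B)$, and $M\notin T(B)^\perp$.
\end{proof}

The proof of Theorem~\ref{main} is now complete.

\section{Regular closed sets}\label{sec_reg}

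In this section, $\Lambda$ is any finite dimensional algebra. We keep the definitions of closed and co-closed sets and of $T(B)$, $F(B)$, and $\Tcal_\pm$. The proofs that $\Tcal_\pm$ are biclosed and that \eqref{orth} holds did not use strings, and \eqref{orth} holds for every $B\subseteq\ind\Lambda$.

In this generality $\Bic(\Lambda)$ need not be a lattice \cite[Section 1]{GMM}. Following \cite{SW2}, call a set \textbf{regular closed} if it is the closure of a co-closed set. Such sets form a complete lattice $\Reg(\Lambda)$ under inclusion, since for co-closed sets $U_i$ the join of the $\overline{U_i}$ is $\overline{\bigcup_iU_i}$. This lattice contains $\Bic(\Lambda)$. For the algebras of Section~\ref{subsec_strings}, the two are equal by Proposition~\ref{lattice}.

\begin{theorem}\label{general}
For any finite dimensional algebra $\Lambda$, the assignment $B\mapsto T(B)$ is a surjection $\Reg(\Lambda)\to\tors(\Lambda)$ that preserves arbitrary meets and joins. In particular, if $Q$ is mutation-equivalent to any Dynkin quiver and $\Lambda$ is its cluster-tilted algebra, then $\EG$ is a lattice quotient of $\Reg(\Lambda)$.
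\end{theorem}

The next lemma takes the place of Lemma~\ref{closure} $b)$. Its proof establishes a relative form of the known fact that a nonsimple indecomposable is an extension of two indecomposables (see \cite{Ringel}). We minimize the number $e(M):=\dim_\Bbbk\End_\Lambda(M)$, a device familiar from the study of degenerations of modules (see \cite{Bongartz}).

\begin{lemma}\label{torsion}
If $B$ is closed, then $T(B)$ is a torsion class. If $U$ is co-closed, then $F(U)$ is a torsion-free class.
\end{lemma}

\begin{proof}
The statements are dual, and we prove the first. Clearly $T(B)$ is quotient closed. Suppose that some extension $N$ of two modules of $T(B)$ is not in $T(B)$, and take $N$ of least dimension. Quotients of $N$ are again such extensions, so all proper quotients of $N$ lie in $T(B)$. Hence $N$ is indecomposable and $N\notin B$.

The module $N$ has nonzero submodules $X\in T(B)$, and these are all proper. Choose one that minimizes $e(X\oplus N/X)$. We claim that $X$ and $N/X$ are indecomposable. They then lie in $B$, which forces $N\in B$, a contradiction.

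Suppose that $X=X_1\oplus X_2$ with both summands nonzero. The sequence
$$0\to X_2\to N/X_1\to N/X\to0$$
does not split, since a retraction would make $X_2$ a summand of $N$. By Lemma~\ref{end}, $e(X_1\oplus N/X_1)<e(X\oplus N/X)$. As $X_1\in T(B)$, this contradicts the choice of $X$.

Suppose that $N/X=Y_1\oplus Y_2$ with both summands nonzero, and let $X'\subsetneq N$ be the preimage of $Y_1$. The sequence
$$0\to X\to X'\to Y_1\to0$$
does not split, since a section would make $Y_1$ a summand of $N$. By Lemma~\ref{end}, $e(X'\oplus N/X')<e(X\oplus N/X)$. The minimality of $N$ gives $X'\in T(B)$, so this also contradicts the choice of $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Let $B=\overline U$ with $U$ co-closed. By Lemma~\ref{torsion}, $\Tcal:=T(B)$ is a torsion class and $\Fcal:=F(U)$ is a torsion-free class. We claim that $U\subseteq\Tcal_+$.

If not, choose $M\in U\cap\ind\Tcal^\perp$ of least dimension. Submodules of $M$ lie in $\Tcal^\perp$, so by minimality its proper submodules lie in $\Fcal$. Since $M\notin\Fcal$ and $\Fcal$ is extension closed, no nonzero quotient of $M$ lies in $\Fcal$.

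As $M\notin\Tcal$, it has a quotient $N\in B^c$, which we take of least dimension. The proper quotients of $N$ lie in $\Tcal$ while $N$ does not, so no nonzero submodule of $N$ lies in $\Tcal$. That is, $N\in\Tcal^\perp$. Since $N\notin\Fcal$, it has a submodule $L\in U$, and $L\ne N$ because $U\subseteq B$. Thus $L\in U\cap\ind\Tcal^\perp$ has smaller dimension than $M$. This contradiction proves the claim.

Since $\Tcal_+$ is closed, we obtain $B\subseteq\Tcal_+$, which means that $\Tcal^\perp\subseteq F(B)$. With \eqref{orth}, this gives $F(B)=T(B)^\perp$. Therefore \eqref{left} and \eqref{right} hold for every regular closed set and every torsion class. As in the proof of Theorem~\ref{main}, they imply that $T$ is surjective and preserves all meets and joins.
\end{proof}

\section{An additional lemma}\label{sec_add}

We include a proof of the well-known inequality used in Lemma~\ref{torsion}.

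\begin{lemma}\label{end}
If $0\to X\to E\to Y\to0$ is a nonsplit exact sequence and $W$ is any module, then $e(E\oplus W)<e(X\oplus Y\oplus W)$.
\end{lemma}

\begin{proof}
The sequence stays nonsplit when $W$ is added to its first two terms, so we may assume that $W=0$. Write $[M,N]:=\dim_\Bbbk\Hom_\Lambda(M,N)$. Left exactness of $\Hom$ gives
$$[E,E]\le[E,X]+[E,Y]<[X\oplus Y,X]+[X\oplus Y,Y].$$
The second inequality is strict because the identity of $X$ does not extend to $E$.
\end{proof}

\end{document}
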